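\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\pE}{\mathsf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title{An elementary proof of the regularity of Gaussian\\
Whittle--Mat\'ern fields on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bolin, Simas and Wallin on the sample
path regularity of Whittle--Mat\'ern fields on compact metric graphs. It rests on
the fundamental theorem of calculus, applied to the $p$th power of a function.
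With $p=2$, this bounds the variance of the $n$th dyadic block of the
eigenfunction expansion, and with $p=2n$, it bounds the supremum of that block.
Summing the blocks gives existence, differentiability, H\"older continuity and the
vertex conditions, for all values of the smoothness parameter at once. The only
result taken from quantum graph theory is the existence of an eigenbasis. Weyl's
law, interpolation theory, fractional Sobolev embeddings and the
Kolmogorov--Chentsov theorem are not used.
\end{abstract}

\section{Introduction}

Data collected along roads or rivers call for random fields that follow the
geometry of the network. Bolin, Simas and Wallin \cite{BSW} constructed such fields
on an arbitrary compact metric graph $\Gamma$ by solving
\begin{equation}\label{eq:spde}
(\kappa^2-\Delta_\Gamma)^{\alpha/2}(\tau u)=\cW ,
\end{equation}
with $\Delta_\Gamma$ the Kirchhoff Laplacian, $\cW$ Gaussian white noise,
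$\kappa,\tau>0$ and $\alpha>1/2$. Their two main results,
\cite[Theorems 1 and 3]{BSW}, describe how $\alpha$ governs the smoothness of the
sample paths. The first concerns Sobolev regularity and vertex conditions, and the
second concerns H\"older continuity.

The original proof, inspired by \cite{CK}, goes through function spaces. The
domains of powers of the operator are identified by means of energetic spaces and
real interpolation, and a fractional Sobolev embedding is proved on $\Gamma$. A
Kolmogorov--Chentsov theorem for metric spaces \cite{KU} then produces a continuous
field, which is finally shown to solve \eqref{eq:spde}. The approach was extended to
variable coefficients in \cite{BKKS}. Larger H\"older exponents were obtained in
\cite{BRS}, and sharp regularity results in \cite{ABS}, where Sobolev spaces of all
orders and uniform bounds for eigenfunctions are developed. The case $\kappa=0$ is
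treated in \cite{BCSW}.

In this work we instead show that the eigenfunction expansion of $u$, grouped in
dyadic blocks, converges uniformly together with its derivatives of order less than
$\alpha-1/2$. Every block is smooth on the edges and satisfies the vertex conditions
of all orders, so nothing has to be glued or identified afterwards.

Estimating a random series block by block is a classical method for random Fourier
series \cite{SZ,Kahane}; see \cite{BL} for related estimates on manifolds. The work
closest to ours in method is that of Kerkyacharian, Ogawa, Petrushev and Picard
\cite{KOPP}, who obtain Besov regularity of Gaussian processes on Dirichlet spaces
in this way, starting from Gaussian heat kernel bounds. Combining high moments with a
Sobolev inequality is also a familiar device, as in the proof of the Kolmogorov test
in \cite{DZ}. Our contribution is the observation that, on a metric graph, both
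estimates that the block method needs follow in a few lines from one calculus
inequality, for derivatives of every order and up to the vertices.

The paper is arranged as follows. Section~\ref{sec:graphs} fixes the notation and
Section~\ref{sec:fields} recalls the model. The results are stated in
Section~\ref{sec:reg} and proved in Section~\ref{sec:proofs}.
Section~\ref{sec:comp} compares the argument with earlier ones, and
Section~\ref{sec:disc} discusses its scope. The Sobolev embedding of \cite{BSW} is no
longer needed, but we recover it in Appendix~\ref{app:sob}.

\section{Quantum graphs and notation}\label{sec:graphs}

\subsection{Compact metric graphs}

Let $\Gamma$ be a connected metric graph with a finite vertex set $\cV$ and a finite
edge set $\cE$. Loops and multiple edges are allowed. Each edge $e$ is identified
with an interval $[0,\ell_e]$, $0<\ell_e<\infty$. We write $d$ for the shortest path
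distance, $\ell=\min_e\ell_e$ and $|\Gamma|=\sum_e\ell_e$.

A function on $\Gamma$ is a family $f=\{f_e\}$ of real functions on these intervals,
and its value at $s=(e,t)$ is $f_e(t)$. The derivatives $f'=Df, D^2f,\dots$ are taken
edge by edge, and $\|f\|_\infty=\max_e\sup_t|f_e(t)|$. The inner product and norm of
$L_2(\Gamma)=\bigoplus_eL_2(e)$ are written $(\cdot,\cdot)$ and $\|\cdot\|$. The space
$H^1(\Gamma)$ consists of those $f\in\bigoplus_eH^1(e)$ that are continuous on
$\Gamma$, with $\|f\|_{H^1(\Gamma)}^2=\|f\|^2+\|f'\|^2$. For $0<\gamma\le1$, the space
$C^{0,\gamma}(\Gamma)$ consists of the continuous functions with finite norm
$\|f\|_\infty+\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^\gamma$.

Let $\cE_v$ be the set of edge ends at the vertex $v$, so that a loop is counted
twice. For $e\in\cE_v$, put $\partial_e^jf(v)=f_e^{(j)}(0)$ at an initial end and
$\partial_e^jf(v)=(-1)^jf_e^{(j)}(\ell_e)$ at a terminal end. We say that $f$ satisfies
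the vertex condition $(K_j)$ if, for every $v\in\cV$,
\[
\begin{cases}
\partial_e^jf(v)\text{ is the same for all }e\in\cE_v, & j\text{ even},\\[2pt]
\sum_{e\in\cE_v}\partial_e^jf(v)=0, & j\text{ odd}.
\end{cases}
\]

\subsection{Quantum graphs}

The Kirchhoff Laplacian $\Delta_\Gamma$ is the operator $D^2$ on the functions in
$\bigoplus_eH^2(e)$ that satisfy $(K_0)$ and $(K_1)$. It is self-adjoint and has
compact resolvent \cite[Theorems 1.4.4 and 3.1.1]{BK}. Hence $L_2(\Gamma)$ has an
orthonormal basis $\{\varphi_i\}_{i\ge1}$ with
$-\Delta_\Gamma\varphi_i=\hat\lambda_i\varphi_i$ and $|\hat\lambda_i|\to\infty$. This
fact already underlies the definition of the model, and it is the only one that we
quote.

Integration by parts on each edge gives
\begin{equation}\label{eq:green}
(\varphi_i',f')=\hat\lambda_i(\varphi_i,f),\qquad f\in H^1(\Gamma),
\end{equation}
since the boundary terms add up to
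$-\sum_vf(v)\sum_{e\in\cE_v}\partial_e\varphi_i(v)=0$. In particular
$\hat\lambda_i\ge0$, and we arrange the eigenvalues in non-decreasing order. The
equation $\varphi_i''=-\hat\lambda_i\varphi_i$ shows that $\varphi_i$ is smooth on each
closed edge and that $D^{j+2}\varphi_i=-\hat\lambda_iD^j\varphi_i$. By induction from
the cases $j=0$ and $j=1$, we obtain for every $j\ge0$ that
\begin{equation}\label{eq:orth}
\varphi_i\text{ satisfies }(K_j)
\qquad\text{and}\qquad
(D^j\varphi_i,D^j\varphi_k)=\hat\lambda_i^{\,j}\,\delta_{ik},
\end{equation}
with the convention $0^0=1$.

\section{Whittle--Mat\'ern fields on compact metric graphs}\label{sec:fields}

Fix $\kappa,\tau>0$ and $\alpha>1/2$, and set
\[
\nu=\alpha-\tfrac12,\qquad L=\kappa^2-\Delta_\Gamma,\qquad
\lambda_i=\kappa^2+\hat\lambda_i .
\]
Powers of $L$ are defined by $L^{r/2}\varphi_i=\lambda_i^{r/2}\varphi_i$. For
$r\in\mathbb R$, let $\dot H^r$ be the completion of the span of the eigenfunctions in
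the norm $\|f\|_{\dot H^r}^2=\sum_i\lambda_i^r(f,\varphi_i)^2$. This is the domain of
$L^{r/2}$ if $r\ge0$, and the dual of $\dot H^{-r}$ if $r<0$.

White noise is a centered Gaussian process $\{\cW(f):f\in L_2(\Gamma)\}$ on a complete
probability space $(\Omega,\mathcal F,\bbP)$ with $\pE[\cW(f)\cW(g)]=(f,g)$. The
variables $\xi_i=\cW(\varphi_i)$ are therefore independent and standard Gaussian. As in
\cite{BSW}, a solution of \eqref{eq:spde} is an $L_2(\Gamma)$-valued random variable $u$
such that
\begin{equation}\label{eq:sol}
(u,\psi)=\cW(\tau^{-1}L^{-\alpha/2}\psi)\quad\bbP\text{-a.s.},
\qquad\text{for each }\psi\in L_2(\Gamma).
\end{equation}
Choosing $\psi=\varphi_i$ gives $(u,\varphi_i)=\tau^{-1}\lambda_i^{-\alpha/2}\xi_i$, so
there is at most one solution up to a null set. We group these coefficients
dyadically. Put $R_n=2^n\kappa$ and, for $n\ge1$,
\begin{equation}\label{eq:blocks}
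I_n=\{i:R_{n-1}^2\le\lambda_i<R_n^2\},\qquad
u_n=\tau^{-1}\sum_{i\in I_n}\lambda_i^{-\alpha/2}\xi_i\varphi_i .
\end{equation}
The sets $I_n$ are finite, and every index belongs to exactly one of them.

\section{Sample path regularity}\label{sec:reg}

We collect all the regularity statements in one theorem. The proofs are deferred to
Section~\ref{sec:proofs}.

\begin{Theorem}\label{thm:main}
For every $\alpha>1/2$, the series $u=\sum_{n\ge1}u_n$ defines the unique solution of
\eqref{eq:spde}, and the following hold.
\begin{enumerate}
\item The series converges in $L_2(\Omega;\dot H^r)$ for every $r<\nu$.
\item Almost surely, for every integer $0\le j<\nu$, the function $u$ is $j$ times
continuously differentiable on each closed edge, $\sum_nD^ju_n$ converges uniformly to
$D^ju$, and $u$ satisfies $(K_j)$.
\item Almost surely, for every integer $j\ge0$ and every $\gamma\in(0,1]$ with
$j+\gamma<\nu$, the derivative $D^ju$ is $\gamma$-H\"older continuous on each interval
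$[0,\ell_e]$. If $j$ is even, then moreover $D^ju\in C^{0,\gamma}(\Gamma)$.
\item If $\alpha>3/2$, then $u\in H^1(\Gamma)$ almost surely. If $\alpha\le3/2$, then
$u\notin H^1(\Gamma)$ almost surely.
\end{enumerate}
\end{Theorem}

Both main theorems of \cite{BSW} are special cases.

\begin{Corollary}[{\cite[Theorems 1 and 3]{BSW}}]\label{cor:BSW}
Let $\alpha>1/2$ and $\alpha^*=\lceil\alpha-1/2\rceil-1$. The solution $u$ lies in
$L_2(\Omega;\dot H^{\alpha-1/2-\epsilon})$ for all $\epsilon>0$, and it lies in
$H^1(\Gamma)$ almost surely exactly when $\alpha>3/2$. Almost surely, the derivatives
$Du,\dots,D^{\alpha^*}u$ exist, and $\sum_{e\in\cE_v}\partial_e^ku(v)=0$ for all
$v\in\cV$ and all odd $k$ with $1\le k\le\alpha^*-1$. Finally, in each of the following
cases, $D^ju$ has a modification with sample paths in $C^{0,\gamma}(\Gamma)$ for
$0<\gamma<\gamma_0$:
\begin{center}
\begin{tabular}{lll}
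\toprule
condition on $\alpha$ & $j$ & $\gamma_0$\\
\midrule
$\alpha>1/2$ & $0$ & $\min\{\alpha-1/2,\,1/2\}$\\
$\lfloor\alpha\rfloor$ even, $\alpha-\lfloor\alpha\rfloor>1/2$
  & $\lfloor\alpha\rfloor$ & $\alpha-\lfloor\alpha\rfloor-1/2$\\
$\lfloor\alpha\rfloor$ odd, $\alpha\ge2$
  & $\lfloor\alpha\rfloor-1$ & $\min\{\alpha-\lfloor\alpha\rfloor,\,1/2\}$\\
$\alpha\ge3$ & even, $0\le j\le\alpha-3$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}
\end{Corollary}

Theorem~\ref{thm:main} allows larger exponents than Corollary~\ref{cor:BSW}. We claim
no priority for this improvement; see \cite{BRS,ABS}.

\section{Proofs of the results in Section~\ref{sec:reg}}\label{sec:proofs}

We begin with the textbook inequality on which the argument rests. Let $f$ be
continuously differentiable on each closed edge and let $p\ge2$ be an even integer. For
$t,t'\in[0,\ell_e]$, the fundamental theorem of calculus gives
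$f_e(t)^p\le f_e(t')^p+\int_e p|f|^{p-1}|f'|\,ds$. Averaging over $t'$ and maximizing
over $(e,t)$, we get
\begin{equation}\label{eq:ftc}
\|f\|_\infty^p\le\int_\Gamma\bigl(\ell^{-1}|f|^p+p\,|f|^{p-1}|f'|\bigr)\,ds .
\end{equation}

We first use \eqref{eq:ftc} with $p=2$, together with the usual reproducing kernel
argument.

\begin{Lemma}\label{lem:spectral}
Let $b=2+(\kappa\ell)^{-1}$. For all $j\ge0$, $n\ge1$ and $s=(e,t)$,
\[
\sum_{i\in I_n}|D^j\varphi_i(s)|^2\le b\,R_n^{2j+1}.
\]
\end{Lemma}

\begin{proof}
Fix $s$, put $c_i=D^j\varphi_i(s)$, and let $S=\sum_{i\in I_n}c_i^2$ and
$f=\sum_{i\in I_n}c_i\varphi_i$. Then $D^jf(s)=S$, and \eqref{eq:orth} gives
$\|D^kf\|^2\le R_n^{2k}S$ for every $k\ge0$. By \eqref{eq:ftc} for $D^jf$ with $p=2$, the
Cauchy--Schwarz inequality and $R_n\ge\kappa$,
\[
S^2\le\ell^{-1}\|D^jf\|^2+2\|D^jf\|\,\|D^{j+1}f\|
\le(\ell^{-1}+2R_n)R_n^{2j}S\le b\,R_n^{2j+1}S.\qedhere
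\]
\end{proof}

Since $\lambda_i\ge R_n^2/4$ for $i\in I_n$, the lemma bounds the variances of the
blocks. With $A=2^\alpha\sqrt b/\tau$,
\begin{equation}\label{eq:var}
\pE|D^ju_n(s)|^2=\tau^{-2}\sum_{i\in I_n}\lambda_i^{-\alpha}|D^j\varphi_i(s)|^2
\le A^2R_n^{2(j-\nu)},\qquad j\ge0 .
\end{equation}
We now use \eqref{eq:ftc} with $p=2n$ to pass from the variance to the supremum.

\begin{Lemma}\label{lem:sup}
Almost surely, for every $j\ge0$ there is a finite random constant $M_j$ such that
\[
\|D^ju_n\|_\infty\le M_j\sqrt n\,R_n^{j-\nu}\qquad\text{for all }n\ge1 .
\]
\end{Lemma}

\begin{proof}
Fix $j$ and let $X_n=D^ju_n/(A\sqrt n\,R_n^{j-\nu})$. By \eqref{eq:var} for $j$ and
$j+1$, both $X_n(s)$ and $X_n'(s)/R_n$ are centered Gaussian variables with variance at
most $1/n$. Their moments of order $2n$ are thus at most $1\cdot3\cdots(2n-1)/n^n$, which
is at most $1$ by the inequality of arithmetic and geometric means. H\"older's
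inequality then gives $\pE\bigl(|X_n(s)|^{2n-1}|X_n'(s)|\bigr)\le R_n$. By Markov's
inequality and \eqref{eq:ftc} with $p=2n$,
\[
\bbP(\|X_n\|_\infty>2)\le4^{-n}\,\pE\|X_n\|_\infty^{2n}
\le4^{-n}|\Gamma|\,(\ell^{-1}+2nR_n).
\]
The right-hand side is summable, because $R_n=2^n\kappa$. By the Borel--Cantelli lemma,
$M_j=A\sup_n\|X_n\|_\infty$ is almost surely finite.
\end{proof}

It remains to sum the blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For $i\in I_n$ we have $\lambda_i^r\le4^{|r|}R_n^{2r}$. Integrating \eqref{eq:var}
with $j=0$ over $\Gamma$ therefore gives
\[
\pE\|u_n\|_{\dot H^r}^2\le4^{|r|}R_n^{2r}\,\pE\|u_n\|^2
\le4^{|r|}|\Gamma|A^2R_n^{2(r-\nu)} .
\]
This decays geometrically when $r<\nu$, so the series converges in
$L_2(\Omega;\dot H^r)$, and in particular in $L_2(\Omega;L_2(\Gamma))$. For its sum $u$,
the two sides of \eqref{eq:sol} are bounded linear maps from $L_2(\Gamma)$ to
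$L_2(\Omega)$ that agree on every $\varphi_i$. Hence $u$ is the solution.

(ii) Fix an outcome for which Lemma~\ref{lem:sup} holds. Then
$\sum_n\|D^ju_n\|_\infty<\infty$ for every $j<\nu$. The series thus converges uniformly
and may be differentiated term by term $j$ times on each closed edge. Uniform convergence
implies convergence in $L_2(\Gamma)$, so this sum almost surely represents the solution
found in (i). Each $u_n$ satisfies $(K_j)$ by \eqref{eq:orth}, and this condition passes
to the limit.

(iii) Keep the same outcome, and let $x=(e,t)$, $y=(e,t')$ and $h=|t-t'|$. With
$M=\max\{2M_j,M_{j+1}\}$, Lemma~\ref{lem:sup} gives
\begin{equation}\label{eq:incr}
\begin{aligned}
|D^ju_n(x)-D^ju_n(y)|
&\le\min\bigl\{2\|D^ju_n\|_\infty,\ h\|D^{j+1}u_n\|_\infty\bigr\}\\
&\le M\sqrt n\,R_n^{j-\nu}\min\{1,hR_n\}.
\end{aligned}
\end{equation}
If $j$ is even, then $D^ju_n$ is continuous across the vertices. Integrating its
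derivative along a shortest path shows that \eqref{eq:incr} then holds for all
$x,y\in\Gamma$, with $h=d(x,y)$. In both cases, $\min\{1,hR_n\}\le(hR_n)^\gamma$ yields
\[
|D^ju(x)-D^ju(y)|\le Mh^\gamma\sum_{n\ge1}\sqrt n\,R_n^{j+\gamma-\nu},
\]
and the last sum is finite since $j+\gamma<\nu$.

(iv) If $\alpha>3/2$, then $\nu>1$, and (ii) with $j=0,1$ gives $u\in H^1(\Gamma)$. For
the converse, note that the functions $\hat\lambda_i^{-1/2}\varphi_i'$ with
$\hat\lambda_i>0$ are orthonormal. Bessel's inequality and \eqref{eq:green} give
\begin{equation}\label{eq:bessel}
\sum_i\lambda_i(f,\varphi_i)^2\le\kappa^2\|f\|^2+\|f'\|^2,\qquad f\in H^1(\Gamma).
\end{equation}
Take the functions $\sin(k\pi t/\ell)$, $k=1,\dots,i$, on a shortest edge and extend them
by zero. They span an $i$-dimensional subspace of $H^1(\Gamma)$ on which
$\|f'\|\le(\pi i/\ell)\|f\|$. This subspace contains a unit vector orthogonal to
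$\varphi_1,\dots,\varphi_{i-1}$, and inserting it in \eqref{eq:bessel} gives
$\lambda_i\le\kappa^2+(\pi i/\ell)^2$. Hence $\sum_i\lambda_i^{-1/2}=\infty$, and so
$\sum_i\lambda_i^{1-\alpha}=\infty$ when $\alpha\le3/2$. In that case,
\[
\pE\exp\Bigl(-\sum_i\lambda_i^{1-\alpha}\xi_i^2\Bigr)
=\prod_i\bigl(1+2\lambda_i^{1-\alpha}\bigr)^{-1/2}=0 .
\]
Thus $\sum_i\lambda_i(u,\varphi_i)^2=\tau^{-2}\sum_i\lambda_i^{1-\alpha}\xi_i^2=\infty$
almost surely, and \eqref{eq:bessel} shows that $u\notin H^1(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BSW}]
The number $\alpha^*$ is the largest integer less than $\nu$, so the claims before the
table follow from parts (i), (iv) and (ii) of Theorem~\ref{thm:main}. In all four rows of
the table $j$ is even, and $\nu-j$ is, respectively, $\alpha-1/2$,
$\alpha-\lfloor\alpha\rfloor-1/2$, $\alpha-\lfloor\alpha\rfloor+1/2$ and at least $5/2$.
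Hence $\gamma_0\le\min\{\nu-j,1\}$, and part (iii) applies.
\end{proof}

\begin{Remark}
One may also define the field and its derivatives pointwise, as the mean-square limits
$\tau^{-1}\sum_i\lambda_i^{-\alpha/2}\xi_iD^j\varphi_i(s)$, $j<\nu$, which exist by
\eqref{eq:var}. For $j=0$, this is the field $u_0$ of \cite[Lemma 1]{BSW}. Mean-square
limits and almost sure limits agree, so the functions $D^ju$ of Theorem~\ref{thm:main},
set to zero on the exceptional event, are modifications of these fields at every point
$s$.
\end{Remark}

\begin{Remark}\label{rem:levy}
The proof also gives a modulus of continuity of L\'evy type. Suppose that
$\theta=\nu-j\in(0,1)$, and let $x,y,h$ be as in \eqref{eq:incr}, with
$2^{-N-1}<h\le2^{-N}$ for an integer $N\ge1$. Writing $n=N+k\le N(1+|k|)$, we find
\[
\sum_{n\ge1}\sqrt n\,2^{-n\theta}\min\{1,2^nh\}
\le\sqrt N\,2^{-N\theta}\sum_{k\in\mathbb Z}\sqrt{1+|k|}\,2^{-k\theta}\min\{1,2^k\}.
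\]
The last sum is finite. Summing \eqref{eq:incr} therefore gives
$|D^ju(x)-D^ju(y)|\le M'h^\theta\sqrt{\log(1/h)}$ for $0<h\le1/2$, with $M'$ almost surely
finite.
\end{Remark}

\section{A comparison to earlier proofs}\label{sec:comp}

The table shows what takes the place of each ingredient of the proof in \cite{BSW}.

\begin{center}
\begin{tabular}{p{0.52\linewidth}p{0.38\linewidth}}
\toprule
In \cite{BSW} & Here\\
\midrule
Weyl's law & \eqref{eq:var} and the sines in part (iv)\\
Identification of $\dot H^1$ as an energetic space & Bessel's inequality \eqref{eq:bessel}\\
Interpolation and fractional Sobolev embedding & \eqref{eq:ftc} with $p=2$\\
Kolmogorov--Chentsov theorem on metric spaces & \eqref{eq:ftc} with $p=2n$\\
Characterization of $\dot H^k$ for $k\ge2$ & termwise differentiation\\
Proof that the continuous field solves \eqref{eq:spde} & equality of coefficients\\
\bottomrule
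\end{tabular}
\end{center}

The later works \cite{BKKS,ABS} develop the function space theory further, with broader
aims than ours. None of that theory is needed for Theorem~\ref{thm:main}.

A shorter route than the original one is suggested by the uniform eigenfunction bound of
\cite{ABS}. One could combine that bound with Weyl's law to estimate increments, apply
the Kolmogorov--Chentsov theorem on each edge to each differentiated series, and check
that the resulting modifications are derivatives of one another and fit together at the
vertices. Lemmas~\ref{lem:spectral} and \ref{lem:sup} replace all three of these inputs,
and uniform convergence removes the final check.

In \cite{KOPP}, the analogue of Lemma~\ref{lem:spectral} for $j=0$ comes from heat kernel
estimates. The analogue of Lemma~\ref{lem:sup} uses a sampling theorem on nets, a bound on
covering numbers and a Gaussian maximal inequality, and H\"older continuity is reached
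through Besov spaces. Those tools apply in far more general geometries. On a metric
graph, \eqref{eq:ftc} suffices, and it also gives classical derivatives and the vertex
conditions.

\section{Discussion}\label{sec:disc}

We have derived the regularity of the Whittle--Mat\'ern fields from the properties
\eqref{eq:orth} of the eigenfunctions and the inequality \eqref{eq:ftc}. The graph enters
the constants only through its total length and the length of its shortest edge, which is
why cycles, loops and vertices of high degree need no separate treatment.

The orthogonality of higher derivatives in \eqref{eq:orth} relies on the coefficients of
$L$ being constant, as they are in \cite{BSW}. The proof as written therefore does not
cover the non-stationary models of \cite{BKKS,BRS}, and it does not yield the
descriptions of the spaces $\dot H^r$ given in \cite{BSW,ABS}. We have also not addressed
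whether the modulus in Remark~\ref{rem:levy} is exact.

\appendix

\section{The Sobolev embedding}\label{app:sob}

This appendix is not used above. It shows that Lemma~\ref{lem:spectral} also gives the
remaining results of \cite[Section 4]{BSW}. For $0<r<1$, the space $H^r(\Gamma)$ is defined
there by the norm
\[
\|f\|_{H^r(\Gamma)}^2=\int_0^\infty t^{-2r}K(t,f)^2\,\frac{dt}{t},
\qquad
K(t,f)^2=\inf_{f=f_0+f_1}\bigl(\|f_0\|^2+t^2\|f_1\|_{H^1(\Gamma)}^2\bigr),
\]
where $f_0\in L_2(\Gamma)$ and $f_1\in H^1(\Gamma)$.

\begin{Theorem}[{\cite[Theorem 2 and Corollary 1]{BSW}}]
For $1/2<r\le1$, both $H^r(\Gamma)$ and $\dot H^r$ embed continuously in
$C^{0,r-1/2}(\Gamma)$. For $r>1$, the space $\dot H^r$ embeds continuously in
$C^{0,1/2}(\Gamma)$.
\end{Theorem}

\begin{proof}
Since $\dot H^r$ embeds in $\dot H^1$ for $r>1$, we may assume $1/2<r\le1$. Let $B$ be the
norm of $f$ in the space considered, let $P_n$ be the orthogonal projection onto the span
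of $\{\varphi_i:i\in I_n\}$, and let $C$ denote constants depending only on $\Gamma$,
$\kappa$ and $r$. We claim that
\begin{equation}\label{eq:proj}
\|P_nf\|\le CBR_n^{-r}.
\end{equation}
For $\dot H^r$ this follows from the definition of the norm, and for $H^1(\Gamma)$ from
\eqref{eq:bessel}. For $H^r(\Gamma)$ with $r<1$, every decomposition $f=f_0+f_1$ then gives
$\|P_nf\|\le\|f_0\|+CR_n^{-1}\|f_1\|_{H^1(\Gamma)}$, so that
$\|P_nf\|\le CK(R_n^{-1},f)$. As $K(\cdot,f)$ is non-decreasing,
$B^2\ge K(t,f)^2t^{-2r}/(2r)$ for every $t>0$, and \eqref{eq:proj} follows.

Put $\theta=r-1/2$. By \eqref{eq:proj}, Lemma~\ref{lem:spectral} and the Cauchy--Schwarz
inequality, $\|D^jP_nf\|_\infty\le CBR_n^{j-\theta}$ for $j=0,1$. Hence $f=\sum_nP_nf$
converges uniformly and $\|f\|_\infty\le CB$. For $h=d(x,y)>0$, arguing as in
\eqref{eq:incr} and summing two geometric series, we obtain
\[
|f(x)-f(y)|\le CB\Bigl(h\sum_{R_n\le1/h}R_n^{1-\theta}
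+\sum_{R_n>1/h}R_n^{-\theta}\Bigr)\le CBh^\theta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS}
E.~Awadelkarim, D.~Bolin and A.~B.~Simas (2025).
Fractional and integer order Sobolev spaces for compact metric graphs.
arXiv:2512.13308.

\bibitem{BK}
G.~Berkolaiko and P.~Kuchment (2013).
\emph{Introduction to Quantum Graphs}. American Mathematical Society.

\bibitem{BCSW}
D.~Bolin, J.~Cordeiro, A.~B.~Simas and J.~Wallin (2026).
Intrinsic Gaussian fields and exact nonparametric regression on metric graphs.
arXiv:2612.00214.

\bibitem{BKKS}
D.~Bolin, M.~Kov\'acs, V.~Kumar and A.~B.~Simas (2024).
Regularity and numerical approximation of fractional elliptic differential equations on
compact metric graphs. \emph{Math. Comp.} \textbf{93}. arXiv:2302.03995.

\bibitem{BRS}
D.~Bolin, L.~Riera-Segura and A.~B.~Simas (2025).
A new class of non-stationary Gaussian fields with general smoothness on metric graphs.
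arXiv:2501.11738.

\bibitem{BSW}
D.~Bolin, A.~B.~Simas and J.~Wallin (2024).
Gaussian Whittle--Mat\'ern fields on metric graphs.
\emph{Bernoulli} \textbf{30}. arXiv:2205.06163.

\bibitem{BL}
N.~Burq and G.~Lebeau (2013).
Injections de Sobolev probabilistes et applications.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46}.

\bibitem{CK}
S.~G.~Cox and K.~Kirchner (2020).
Regularity and convergence analysis in Sobolev and H\"older spaces for generalized
Whittle--Mat\'ern fields. \emph{Numer. Math.} \textbf{146}.

\bibitem{DZ}
G.~Da~Prato and J.~Zabczyk (1992).
\emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press.

\bibitem{Kahane}
J.-P.~Kahane (1985).
\emph{Some Random Series of Functions}, 2nd ed. Cambridge University Press.

\bibitem{KOPP}
G.~Kerkyacharian, S.~Ogawa, P.~Petrushev and D.~Picard (2018).
Regularity of Gaussian processes on Dirichlet spaces.
\emph{Constr. Approx.} \textbf{47}. arXiv:1508.00822.

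\bibitem{KU}
V.~Kr\"atschmer and M.~Urusov (2023).
A Kolmogorov--Chentsov type theorem on general metric spaces with applications to limit
theorems for Banach-valued processes. \emph{J. Theoret. Probab.} \textbf{36}.

\bibitem{SZ}
R.~Salem and A.~Zygmund (1954).
Some properties of trigonometric series whose terms have random signs.
\emph{Acta Math.} \textbf{91}.

\end{thebibliography}

\end{document}
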